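\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ro}{\mathrm{R}}
\newcommand{\KK}{\mathrm{K}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\hh}{\mathrm{h}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A Hodge-theoretic proof of the Positive Mass Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The three-dimensional Positive Mass Theorem, with its rigidity statement, is derived from the Hodge theorem on closed manifolds and the Gauss--Bonnet theorem. The topology and the number of ends are arbitrary, and the order of decay is any $\tau>1/2$. No minimal surfaces, spinors, density theorems or conformal deformations are used, and no equation is solved on a noncompact manifold. The main point is that nonseparating spheres do no harm to the level set method if the harmonic one-form is selected through its fluxes rather than its periods. A short proof of the monotonicity formula of Agostiniani, Mazzieri and Oronzio for the Green's function is also given.
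\end{abstract}

\maketitle

\section{An integral inequality for harmonic one-forms}\label{sec:forms}

Level sets of harmonic functions have become a standard tool in the study of scalar curvature in dimension three. The Bochner formula and the Gauss equation relate the scalar curvature of the ambient manifold to the Gauss curvature of the level sets, which is in turn controlled by the Gauss--Bonnet theorem. This scheme has roots in the work of Jezierski and Kijowski~\cite{JK} and was developed by Stern~\cite{Stern} for circle-valued maps. It led to two proofs of the Positive Mass Theorem: one by Bray, Kazaras, Khuri and Stern~\cite{BKKS}, using harmonic functions of linear growth, and one by Agostiniani, Mazzieri and Oronzio~\cite{AMO}, using the Green's function. In both, the central computation is short, but it yields a sign only if the spherical components of the level sets are under control. Both therefore begin by changing the manifold, with the help of minimal surface theory.

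We show that it is enough to change the harmonic form. On a closed manifold, a harmonic one-form can be specified either by its periods along loops or by its fluxes through closed surfaces. The flux through a closed regular level surface is never zero, so prescribing zero flux through all spheres rules out spherical level surfaces. The periods may then be irrational, and the level surfaces need not close up. The following theorem says that the expected inequality holds nonetheless.

Throughout, ambient manifolds are smooth, connected and without boundary, and $\Ro$ is the scalar curvature. A one-form $\om$ is called \emph{harmonic} if it is closed and coclosed, and $|\na\om|^2/|\om|$ is understood to be zero where $\om=0$.

\begin{theorem}\label{thm:flux}
Let $(X,g)$ be a closed, oriented Riemannian $3$-manifold, and let $\om$ be a harmonic one-form such that $\int_S *\om=0$ for every embedded $2$-sphere $S\subset X$. Then
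\begin{equation}\label{eq:flux}
\int_X\left(\frac{|\na\om|^2}{|\om|}+\Ro\,|\om|\right)d\mu\,\le\,0 .
\end{equation}
\end{theorem}

In Section~\ref{sec:pmt} we deduce the Positive Mass Theorem from~\eqref{eq:flux}. Section~\ref{sec:green}, which is independent of Section~\ref{sec:pmt}, contains a short proof of the other main result of~\cite{AMO}, the monotonicity formula.

\begin{remark}
For integral periods, Theorem~\ref{thm:flux} follows from~\cite[Theorem~1.1]{Stern}. Bray and Stern~\cite[Section~4]{BS} deal with nonseparating spheres by cutting $X$ along the minimal spheres of Meeks and Yau~\cite{MY}. We have not found the flux condition used for this purpose before. Approximation by forms with rational periods is a classical device~\cite{Tischler}, and counting level surfaces through a lower bound on their area occurs in~\cite[Section~4]{Stern}.
\end{remark}

We first recall Stern's computation. Let $\om$ be a harmonic one-form on any Riemannian $3$-manifold, and set $w=|\om|$. Through each point where $w>0$ there passes a level surface $\Sigma$ of a local primitive of $\om$. Let $\hh$ and $\HH$ be its second fundamental form and mean curvature with respect to $\nu=\om^\sharp/w$, and let $\KK$ be its Gauss curvature. The tensor $\na\om/w$ is symmetric and traceless. Its tangential part is $\hh$, its mixed part is $\na^\Sigma\log w$, and its normal component is $\pa_\nu\log w=-\HH$. Hence
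\begin{equation}\label{eq:blocks}
\frac{|\na\om|^2}{w^2}=|\hh|^2+2|\na^\Sigma\log w|^2+\HH^2,
\qquad
\frac{|\na w|^2}{w^2}=|\na^\Sigma\log w|^2+\HH^2 .
\end{equation}
Together with the Gauss equation $2\Ric(\nu,\nu)=\Ro-2\KK+\HH^2-|\hh|^2$, this gives
\begin{equation}\label{eq:gauss}
|\na\om|^2-|\na w|^2+\Ric(\om,\om)=\tfrac12\left(|\na\om|^2+(\Ro-2\KK)\,w^2\right).
\end{equation}
The next lemma disposes of the zeros of $\om$ once and for all. The regularisation is the one in~\cite{Stern}; adding the classical refined Kato inequality turns the inequality obtained there into an identity.

\begin{lemma}\label{lem:bochner}
The functions $|\na\om|^2/w$ and $\KK w$, extended by zero to $\{w=0\}$, are locally integrable, and $\na\om=0$ a.e.\ on $\{w=0\}$. In the sense of distributions,
\begin{equation}\label{eq:bochner}
2\Delta w=\frac{|\na\om|^2}{w}+(\Ro-2\KK)\,w .
\end{equation}
\end{lemma}

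\begin{proof}
For $w_\ep=\sqrt{w^2+\ep}$, the Bochner formula reads
\begin{equation}\label{eq:reg}
w_\ep\,\Delta w_\ep=|\na\om|^2-|\na w_\ep|^2+\Ric(\om,\om).
\end{equation}
Every eigenvalue of the traceless symmetric tensor $\na\om$ has square at most $\frac23|\na\om|^2$. Since $\na w_\ep=\na\om(\om^\sharp,\cdot)/w_\ep$, we get $|\na w_\ep|^2\le\frac23|\na\om|^2$. So, for every nonnegative test function $\varphi$,
\[
\frac13\int\varphi\,\frac{|\na\om|^2}{w_\ep}\,d\mu\,\le\int\big(w_\ep\,\Delta\varphi+\varphi\,|\Ric|\,w\big)\,d\mu .
\]
The right hand side stays bounded as $\ep\to0$. By monotone convergence, $\na\om=0$ a.e.\ on $\{w=0\}$ and $|\na\om|^2/w\in L^1_{loc}$. By~\eqref{eq:reg}, $\Delta w_\ep$ then vanishes a.e.\ on $\{w=0\}$, and elsewhere it is dominated by $|\na\om|^2/w+|\Ric|\,w$. Thus $\Delta w_\ep$ converges in $L^1_{loc}$ to its pointwise a.e.\ limit, which by~\eqref{eq:gauss} is half the right hand side of~\eqref{eq:bochner}. Since $w_\ep\to w$ uniformly, the lemma follows.
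\end{proof}

In proving Theorem~\ref{thm:flux} we may assume that $\om\not\equiv0$. We start with the case in which the level surfaces close up.

\begin{proof}[Proof of Theorem~\ref{thm:flux} for rational periods]
Let $\eta\not\equiv0$ be any harmonic one-form on $X$ with rational periods. These lie in $\ell\Z$ for some $\ell>0$, so $\eta=du$ for a map $u:X\to\R/\ell\Z$. By Sard's theorem, $\Sigma_\theta=\{u=\theta\}$ is a closed oriented regular surface for almost every $\theta$. Integrating~\eqref{eq:bochner} over $X$ and using the coarea formula and the Gauss--Bonnet theorem, we find
\begin{equation}\label{eq:stern}
\int_X\left(\frac{|\na\eta|^2}{|\eta|}+\Ro\,|\eta|\right)d\mu
=2\int_X\KK\,|\eta|\,d\mu
=4\pi\int_{\R/\ell\Z}\chi(\Sigma_\theta)\,d\theta .
\end{equation}
Every component $S$ of a regular level set satisfies
\begin{equation}\label{eq:positive}
\int_S*\eta=\int_S|\eta|\,d\sigma>0 .
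\end{equation}
If $\om$ has rational periods, take $\eta=\om$. Then no such component is a sphere, so $\chi(\Sigma_\theta)\le0$ and~\eqref{eq:flux} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flux} in general]
Fix finitely many closed two-forms $\beta_i$ with integral periods whose classes span $H^2(X;\R)$, and let $b=\max_i\max_X|\beta_i|$. Let $\eta$ be as above, set $\ep=\max_X|\eta-\om|$, and suppose that a sphere $S$ is a component of a regular level set $\Sigma_\theta$.

Since $*\eta$ is closed, \eqref{eq:positive} shows that some $\int_S\beta_i$ is a nonzero integer. Hence the area of $S$ satisfies $1\le b\,|S|$. Since $\om$ has no flux through $S$, we also have
\[
\int_S|\eta|\,d\sigma=\int_S*(\eta-\om)\le\ep\,|S| .
\]
The Cauchy--Schwarz inequality $|S|^2\le\int_S|\eta|\,d\sigma\int_S|\eta|^{-1}d\sigma$ now gives
\[
1\le b\,|S|\le b\,\ep\int_S\frac{d\sigma}{|\eta|}\,.
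\]
Only spheres contribute positively to the Euler characteristic, so $\chi(\Sigma_\theta)\le2b\,\ep\int_{\Sigma_\theta}|\eta|^{-1}d\sigma$. By~\eqref{eq:stern} and the coarea formula,
\[
\int_X\left(\frac{|\na\eta|^2}{|\eta|}+\Ro\,|\eta|\right)d\mu\,\le\,8\pi\,b\,\ep\,\mathrm{Vol}(X).
\]
The forms with rational periods are dense in the finite-dimensional space of harmonic one-forms. We can therefore let $\eta\to\om$ in $C^1$, and Fatou's lemma yields~\eqref{eq:flux}.
\end{proof}

\section{Proof of the positive mass theorem by closing up the ends}\label{sec:pmt}

We now apply Theorem~\ref{thm:flux} to prove the following statement.

\begin{theorem}[Positive Mass Theorem]\label{thm:pmt}
Let $(M,g)$ be a complete, asymptotically flat Riemannian $3$-manifold with $\Ro\ge0$, and let $m$ be the ADM mass of any one of its ends. Then $m\ge0$, with equality if and only if $(M,g)$ is isometric to Euclidean space.
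\end{theorem}

Here \emph{asymptotically flat} has its usual meaning. The scalar curvature is integrable, and the complement of a compact set is a disjoint union of ends $E_0,\dots,E_k$. Each end carries a chart $x$ onto the exterior of a ball of $\R^3$, in which
\begin{equation}\label{eq:af}
|g_{ij}-\delta_{ij}|+|x|\,|\pa g_{ij}|+|x|^2|\pa^2g_{ij}|\le C|x|^{-\tau}
\end{equation}
for some $\tau>1/2$. With summation over repeated indices, the mass of $E_0$ is
\begin{equation}\label{eq:mass}
m=\lim_{r\to\infty}\frac1{16\pi}\int_{\{|x|=r\}}\big(\pa_jg_{ij}-\pa_ig_{jj}\big)\frac{x^i}{|x|}\,d\sigma_{\mathrm{eucl}} .
\end{equation}
The limit exists and does not depend on the chart~\cite{Bartnik,Chrusciel}. In particular, Euclidean space has zero mass.

\smallskip
Theorem~\ref{thm:pmt} is due to Schoen and Yau~\cite{SY79,SY81}. Later proofs rely on spinors~\cite{Witten,PT}, on the inverse mean curvature flow~\cite{HI} and on the Ricci flow~\cite{Li}; see~\cite{BHHSZ,BW} for recent work in higher dimensions. Three proofs are close to ours. In~\cite{BKKS}, the integral in~\eqref{eq:flux} is shown to bound $16\pi m$ from below when it is taken over the region outside the outermost minimal surface. This requires the existence and the topology of that region, harmonic coordinates, and a computation of geodesic curvatures at infinity. In~\cite{AMO}, the manifold is first replaced by $\R^3$ with a Schwarzschild end through~\cite[Proposition~2.1]{BKKS}, which combines minimal surfaces, fill-ins, smoothing of corners and a density theorem. Rigidity then needs a separate deformation argument. In~\cite{BS}, minimal spheres are used to exclude positive scalar curvature on $T^3\#N$, and the mass is reached through Lohkamp's reduction~\cite{Lohkamp}. Witten's proof needs no preparation of this kind. It does need a spin structure, the Lichnerowicz formula, a solution of the Dirac equation on the noncompact manifold, and the identification of a spinorial boundary term with the mass. In return it extends to spin manifolds of every dimension, whereas our argument is three-dimensional.

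Below, the only existence result is the Hodge theorem on a closed manifold, and the only asymptotic estimate on the solution comes from Pythagoras' theorem. We borrow the torus from Lohkamp, but make no attempt to keep the scalar curvature nonnegative. The curvature created by cutting off the metric has total integral $-16\pi m+o(1)$, a known way of computing the mass (compare~\cite[Section~2]{Herzlich}), and this is how $m$ enters. The case of equality ends with a parallel frame, as in~\cite{Witten,BKKS}.

\begin{proof}
The ends are simply connected. So, if $M$ is not orientable, its orientable double cover is asymptotically flat and contains two isometric copies of each end. The theorem for the cover then gives $m>0$. We may thus assume that $M$ is oriented, and that the chart of $E_0$ is positively oriented. We may also assume that $\tau\le1$ and, after rescaling, that every chart has image $\{|x|>1\}$. Let $M_r$ be the compact connected region obtained by removing $\{|x|>r\}$ from every end. Constants denoted by $C$ do not depend on $r$.

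\smallskip
\emph{Closing up the ends.} Fix a smooth function $\zeta:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $r\ge8$, replace $g$ in every end by
\[
g_r=\delta+\zeta(|x|/r)\,(g-\delta).
\]
This metric agrees with $g$ on $M_r$, is Euclidean outside $M_{2r}$, and satisfies~\eqref{eq:af} uniformly in $r$. In every end, discard the exterior of the cube $[-3r,3r]^3$ and identify opposite faces by translation. The result is a closed oriented manifold $(X_r,g_r)$. It consists of $M_r$, the annuli $A_j=E_j\cap\{r<|x|<2r\}$, and a flat remainder.

On each annulus, the scalar curvature $\Ro_r$ of $g_r$ satisfies
\begin{equation}\label{eq:linear}
\Ro_r=\pa_i\big(\pa_j(g_r)_{ij}-\pa_i(g_r)_{jj}\big)+O(r^{-2-2\tau}),
\qquad |\Ro_r|\le Cr^{-2-\tau},
\end{equation}
and $d\mu=(1+O(r^{-\tau}))\,dx$. We apply the Euclidean divergence theorem on $A_0$. The outer boundary contributes nothing, and the inner one contributes minus the integral in~\eqref{eq:mass}. The errors are $O(r^{1-2\tau})$, so
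\begin{equation}\label{eq:total}
\lim_{r\to\infty}\int_{A_0}\Ro_r\,d\mu=-16\pi m .
\end{equation}

Let $E\subset X_r$ be the part that comes from $E_0$, and let $\mathbb I_E$ be its characteristic function.

\begin{lemma}\label{lem:form}
There is a linear map $a\mapsto\om_r^a$ from $\R^3$ to the harmonic one-forms of $(X_r,g_r)$ such that $\om_r^a$ has zero flux through every embedded sphere and, for $|a|=1$,
\begin{equation}\label{eq:L2}
\big\|\,|\om_r^a|-\mathbb I_E\big\|_{L^2(X_r)}\le Cr^{3/2-\tau}.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:form}]
The map equal to $(1-\zeta(|x|/2))\,x$ on $E$ and to $0$ elsewhere defines a smooth map $\Phi$ from $X_r$ to the flat torus $\R^3/(6r\Z)^3$. Consider the closed forms
\[
\lambda=\Phi^*(a_i\,dx^i),\qquad\psi=\Phi^*(*_\delta\,a_i\,dx^i).
\]
The restriction of $\Phi$ to a sphere lifts to $\R^3$, where constant forms are exact. Hence $\psi$ integrates to zero over every sphere. By the Hodge theorem,
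\[
\psi=*\om+d\alpha
\]
for a unique harmonic one-form $\om=:\om_r^a$. It depends linearly on $a$, and by Stokes' theorem it has zero flux through spheres.

Since $\om-\lambda$ is closed, $\int_{X_r}d\alpha\wedge(\om-\lambda)=0$. In other words, the decomposition $\psi-*\lambda=*(\om-\lambda)+d\alpha$ is orthogonal in $L^2$. Thus $\|\om-\lambda\|_{L^2}\le\|\psi-*\lambda\|_{L^2}$, and
\[
\big\|\,|\om|-\mathbb I_E\big\|_{L^2}\le\|\psi-*\lambda\|_{L^2}+\big\|\,|\lambda|-\mathbb I_E\big\|_{L^2}.
\]
Let $|a|=1$. On $M_4$, the two quantities whose norms appear on the right do not depend on $r$. On $E\setminus M_4$ they are $O(|x|^{-\tau})$, because there $\Phi(x)=x$ and $g_r-\delta=O(|x|^{-\tau})$. Elsewhere they vanish. Since $E\subset\{|x|<6r\}$ and $\tau\le1$, their squared norms are at most $Cr^{3-2\tau}$.
\end{proof}

\emph{The inequality.} Fix a unit vector $a$ and write $\om_r=\om_r^a$. Apply Theorem~\ref{thm:flux} on $X_r$, and discard the nonnegative gradient term outside $M_r$. This gives
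\[
\int_{M_r}\left(\frac{|\na\om_r|^2}{|\om_r|}+\Ro\,|\om_r|\right)d\mu
\,\le\,-\int_{A_0}\Ro_r\,d\mu-\sum_{j=0}^k\int_{A_j}\Ro_r\big(|\om_r|-\mathbb I_E\big)\,d\mu .
\]
By~\eqref{eq:linear}, \eqref{eq:L2} and the Cauchy--Schwarz inequality, the sum is bounded in absolute value by
\[
C\,r^{-2-\tau}\cdot r^{3/2}\cdot r^{3/2-\tau}=C\,r^{1-2\tau},
\]
which tends to zero. In view of~\eqref{eq:total}, we obtain
\begin{equation}\label{eq:main}
\limsup_{r\to\infty}\int_{M_r}\left(\frac{|\na\om_r|^2}{|\om_r|}+\Ro\,|\om_r|\right)d\mu\,\le\,16\pi m .
\end{equation}
Since $\Ro\ge0$, it follows that $m\ge0$.

\smallskip
\emph{The case of equality.} Suppose that $m=0$, and set $f_r=|\om_r|^{1/2}-1$. Approximating $f_r$ by the Lipschitz functions $(|\om_r|+\ep)^{1/2}-1$, we see that $f_r\in W^{1,2}(M_r)$ and, by~\eqref{eq:main},
\begin{equation}\label{eq:small}
4\int_{M_r}|\na f_r|^2\,d\mu\le\int_{M_r}\frac{|\na\om_r|^2}{|\om_r|}\,d\mu\longrightarrow0 .
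\end{equation}
Hardy's inequality states that $\int_{\{|x|>2\}}\varphi^2|x|^{-2}dx\le4\int_{\{|x|>2\}}|\pa\varphi|^2dx$ for every $\varphi\in W^{1,2}$ vanishing for large $|x|$. It follows by integration by parts along rays and needs no condition on $\{|x|=2\}$. We apply it in $E_0$ to $\varphi=\zeta(2|x|/r)f_r$. With $U=E_0\cap\{2<|x|<3\}$, we get
\[
\int_Uf_r^2\,d\mu\le C\int_{M_r}|\na f_r|^2\,d\mu+\frac C{r^2}\int_{E_0\cap M_r}f_r^2\,d\mu .
\]
Since $|f_r|\le\big||\om_r|-1\big|$, the last term is $O(r^{1-2\tau})$ by~\eqref{eq:L2}. So $f_r\to0$ in $L^2(U)$. By~\eqref{eq:small} and the Poincar\'e inequality on the connected set $M_s$, we have $f_r\to0$ in $L^2(M_s)$ for each fixed $s\ge3$. Hence $|\om_r|\to1$ in $L^1(M_s)$, and
\[
\left(\int_{M_s}|\na\om_r|\,d\mu\right)^{2}\le\int_{M_s}\frac{|\na\om_r|^2}{|\om_r|}\,d\mu\,\int_{M_s}|\om_r|\,d\mu\longrightarrow0 .
\]

All this holds for every unit vector $a$. By Rellich's theorem, there is a sequence $r\to\infty$ along which $\om_r^a$ converges in $L^1_{loc}(M)$ for $a=e_1,e_2,e_3$, and so for all $a$ by linearity. The limits $\om^a$ depend linearly on $a$ and have length $|a|$. They satisfy $\na\om^a=0$ weakly, so they are smooth and parallel. Thus $M$ has a parallel orthonormal coframe. Being complete, it is the quotient of Euclidean space by a discrete group of translations. If this group were nontrivial, the volume of balls would grow at most quadratically, which is impossible in the presence of an asymptotically flat end. Hence $(M,g)$ is Euclidean space.
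\end{proof}

\section{A further consequence: monotonicity for the Green's function}\label{sec:green}

The monotonicity formula~\cite[Theorem~1.1]{AMO} was not needed above, but it follows quickly from Lemma~\ref{lem:bochner}. It suffices to test~\eqref{eq:bochner} against functions of $u$. This computes the second derivative of the integral of $|\na u|^2$ over the level sets, a quantity also studied in~\cite{MW,CM}. No information on the size of the critical set is required.

\begin{theorem}\label{thm:green}
Let $(M,g)$ be a complete, noncompact Riemannian $3$-manifold with $\Ro\ge0$ and $H_2(M;\Z)=0$. Let $o\in M$, and let $u$ satisfy $\Delta u=4\pi\delta_o$ and $u\to1$ at infinity. For every $t>0$ such that $\Sigma_t=\{u=1-1/t\}$ is a regular level set, put
\[
F(t)=4\pi t-t^2\int_{\Sigma_t}|\na u|\,\HH\,d\sigma+t^3\int_{\Sigma_t}|\na u|^2\,d\sigma ,
\]
where $\HH$ is computed with respect to $\na u/|\na u|$. Then $F$ extends to a nondecreasing, locally absolutely continuous function on $(0,\infty)$, and for almost every $t$
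\begin{multline}\label{eq:Fprime}
F'(t)=4\pi-2\pi\chi(\Sigma_t)\\
+\int_{\Sigma_t}\left[\frac{\Ro}2+\frac{|\mathring\hh|^2}2+\big|\na^{\Sigma_t}\log|\na u|\big|^2+\frac34\big(\HH-2t|\na u|\big)^2\right]d\sigma ,
\end{multline}
where $\mathring\hh$ is the traceless part of $\hh$.
\end{theorem}

\begin{proof}
Since $u\to-\infty$ at $o$, the maximum principle shows that $u$ is a proper map from $M\setminus\{o\}$ to $(-\infty,1)$. Its regular values form an open set of full measure. On this set, with $w=|\na u|$, the function $A(s)=\int_{\{u=s\}}w^2\,d\sigma$ is smooth. The level sets move with normal speed $1/w$, and $\pa_\nu w=-\HH w$, so
\[
A'(s)=-\int_{\{u=s\}}w\,\HH\,d\sigma,
\qquad
F(t)=4\pi t+t^2A'(1-1/t)+t^3A(1-1/t).
\]
For $\varphi\in C_c^\infty(-\infty,1)$ we have $\Delta(\varphi(u))=\varphi''(u)\,w^2$, and so $\int w\,\Delta(\varphi(u))\,d\mu=\int\varphi''A\,ds$ by the coarea formula. Lemma~\ref{lem:bochner}, applied to $\om=du$ on $M\setminus\{o\}$, therefore says that
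\[
A''(s)=\frac12\int_{\{u=s\}}\left(\frac{|\na\na u|^2}{w^2}+\Ro-2\KK\right)d\sigma
\]
in the sense of distributions on $(-\infty,1)$, with a locally integrable right hand side. Hence $A$ extends to a $C^1$ function with locally absolutely continuous derivative. It follows that $F$ extends to a locally absolutely continuous function, with
\[
F'(t)=4\pi+A''(s)+3tA'(s)+3t^2A(s),\qquad s=1-1/t,
\]
almost everywhere. By~\eqref{eq:blocks}, the identity $|\hh|^2=|\mathring\hh|^2+\HH^2/2$ and the Gauss--Bonnet theorem, this is~\eqref{eq:Fprime}.

It remains to show that $\chi(\Sigma_t)\le2$ when $s=1-1/t$ is a regular value. The surface $\Sigma_t$ is the common boundary of the compact manifold $N=\{u\le s\}\cup\{o\}$ and of $W=\{u\ge s\}$. By the maximum principle, $u$ would be constant on any compact component of $N$ or $W$ that does not contain $o$. So $N$ is connected and $W$ has no compact component. The latter fact gives $H_3(M,N;\Z)\cong H_3(W,\pa W;\Z)=0$, so that $H_2(N;\Z)$ injects into $H_2(M;\Z)=0$. The double of $N$ is a closed $3$-manifold and has zero Euler characteristic. Therefore, whether or not $M$ is orientable,
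\[
\chi(\Sigma_t)=2\chi(N)=2-2b_1(N)\le2 . \qedhere
\]
\end{proof}

\end{document}
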